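\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^{n+1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[1]{\frac{1}{|#1|}\int_{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Parabolic weak porosity for every time-lag]{Parabolic weak porosity and Muckenhoupt distance functions for every time-lag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the closed sets whose parabolic distance function has a negative power in the parabolic Muckenhoupt $A_1$ class, for every scaling exponent $p>0$ and every time-lag, zero included. The condition is weak porosity together with a doubling property of maximal holes. We then determine when the porosity implies the doubling property. There is a critical time-lag, which is zero for $p>1$, positive for $p\le1$ and explicit for $p=1$. For $p\ge1$ we also decide what happens at the critical lag. Without time-lag, the range of powers can be a closed interval.
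\end{abstract}

\maketitle

\section{Introduction}

A distance weight is a negative power of the distance to a closed set $E$. A basic problem is to read off its Muckenhoupt properties from the geometry of $E$. We solve this problem for the forward-in-time $A_1$ condition in the whole range of the scaling and time-lag parameters.

In the elliptic setting the $A_1$ distance weights correspond to weakly porous sets, by Vasin \cite{Vasin} on the circle and by Anderson, Lehrb\"ack, Mudarra and V\"ah\"akangas \cite{ALMV} in $\R^n$. In spaces of homogeneous type, Aimar, G\'omez and G\'omez Vargas \cite{AGG} add a doubling condition for maximal holes. The one-sided problem on the real line is treated in \cite{AGIM,GU}.

The parabolic Muckenhoupt classes are due to Kinnunen and Saari \cite{KS}. Fix $p>0$. A rectangle is a set $R=Q\times I\subseteq\Rn$, where $Q$ is a cube of side length $l(R)$ and $I$ is an interval of length $l(R)^p$. Write $R^\theta=R+(0,\theta l(R)^p)$. For a time-lag $\tau\ge0$, a weight $w$ belongs to $A_1^+[\tau]$ if
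\begin{equation}\label{e:A1}
\avg{R}w\le C\essinf_{R^{1+\tau}}w\qquad\text{for every rectangle }R.
\end{equation}
The usual class $A_1^+(\gamma)$, $0\le\gamma<1$, is $A_1^+[2\gamma]$, see Lemma \ref{l:classes}. Let $d$ be the parabolic distance to a nonempty closed set $E\subseteq\Rn$. We measure the maximal hole in a set $S$ by $h(S)=\sup_Sd$. For $c,\delta\in(0,1)$ and $\theta>0$, the set $E$ is \emph{$(c,\delta,\theta)$-weakly porous} if
\begin{equation}\label{e:wp}
\big|\{z\in R: d(z)>\delta h(R^\theta)\}\big|\ge c|R|\qquad\text{for every rectangle }R.
\end{equation}
Up to the values of $c$ and $\delta$, this is the dyadic condition of \cite{LMV}, see Lemma \ref{l:dyadic}.

Suppose that $p>1$, $\theta>1$ and $\tau>0$. Lahdelma, Myyryl\"ainen and V\"ah\"akangas \cite[Theorem 7.2]{LMV} proved that $d^{-\alpha}\in A_1^+[\tau]$ for some $\alpha>0$ if and only if $E$ is weakly porous. The necessity had been shown by Kong, Yang and Yuan \cite{KYY}. Kinnunen, Kong, Yang and Yuan \cite{KKYY} have since given another proof, treated the larger Muckenhoupt classes and found the sharp range of $\alpha$. Related median characterizations are due to Lahdelma and V\"ah\"akangas \cite{LV}. The limiting case $\theta=1$ is singled out in \cite{LMV}, and conditions on rectangles without lag appear in \cite[Lemma 3.7 and Corollary 3.8]{KKYY}. However, these characterizations all concern classes with $p>1$ and a positive time-lag.

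We remove both restrictions. Say that $E$ is \emph{$\tau$-doubling} if there are $C_0,D>0$ such that
\begin{equation}\label{e:doubling}
h(R^{1+\tau})\le C_0\Big(\frac{l(R)}{l(P)}\Big)^Dh(P)\qquad\text{for all rectangles }P\subseteq R.
\end{equation}

\begin{theorem}\label{t:char}
Let $p>0$, $\theta>0$ and $\tau\ge0$. Then $d^{-\alpha}\in A_1^+[\tau]$ for some $\alpha>0$ if and only if $E$ is $\tau$-doubling and $(c,\delta,\theta)$-weakly porous for some $c,\delta\in(0,1)$.
\end{theorem}

The next theorem tells when the doubling condition can be dropped. Put $\theta_*=\min\{1,\theta\}$. The assumption $c<\theta_*$ below is automatic for $\theta\ge1$, and it can always be arranged by decreasing $c$.

\begin{theorem}\label{t:lag}
Let $p>0$, $\theta>0$ and $0<c<\theta_*$. Let $\mathcal L$ be the set of those $\tau\ge0$ for which every $(c,\delta,\theta)$-weakly porous set, with any $\delta$, satisfies $d^{-\alpha}\in A_1^+[\tau]$ for some $\alpha>0$.
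\begin{enumerate}
\item If $p>1$, then $\mathcal L=(0,\infty)$.
\item If $p=1$, then $\mathcal L=[\tau_*,\infty)$ when $n=1$ or $c<\theta_*/2$, and $\mathcal L=(\tau_*,\infty)$ otherwise. Here
\[
\tau_*=\frac{\theta^2-(\theta-1)_+^2}{2c}\ \text{ if }c\le\frac{\theta_*}2,\qquad
\mathbb P\Big(X_0+\tau_*\frac{X_1+\dots+X_n}n\le\theta\Big)=c\ \text{ if }c\ge\frac{\theta_*}2,
\]
where $X_0,\dots,X_n$ are independent and uniformly distributed in $(0,1)$.
\item If $p<1$, then $(\tau_*,\infty)\subseteq\mathcal L\subseteq[\tau_*,\infty)$, where $\tau_*$ is given by Definition \ref{d:critical}. Moreover $\sigma_1/2\le\tau_*\le4n(1+\theta)/(pc)$, where $\sigma_1$ is the critical lag in \textup{(ii)} for $n=1$.
\end{enumerate}
\end{theorem}

Thus the characterization of \cite{LMV} holds for every $\theta>0$, but fails for $A_1^+(0)$. For $p\le1$ it fails for each fixed time-lag, since $\tau_*\to\infty$ as $c\to0$. It becomes true again if the lag is allowed to depend on the set, see Corollary \ref{c:final}. The one case that we leave open is whether $\tau_*\in\mathcal L$ when $p<1$.

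For $p>1$ and a positive lag, the powers $\alpha>0$ with $d^{-\alpha}\in A_1^+(\gamma)$ form an open interval \cite[Theorem 1.4]{KKYY}. This too fails without lag.

\begin{theorem}\label{t:closed}
Let $p>1$ and $0<\alpha_0<n+p$. There is a closed set $E$ with the following properties for $\alpha>0$. We have $d^{-\alpha}\in A_1^+(0)$ if and only if $\alpha\le\alpha_0$. For $0<\gamma<1$, we have $d^{-\alpha}\in A_1^+(\gamma)$ if and only if $\alpha<n+p$.
\end{theorem}

Theorem \ref{t:char} is proved in Section \ref{s:weights}. We treat \eqref{e:wp} as a growth lemma and use the covering argument of Krylov and Safonov \cite{KrS}, with stacked rectangles as in \cite{IS,SS}. In Section \ref{s:critical} we replace parabolic chaining by compactness. Limits of superlevel sets of $d$ turn out to be subgraphs of $p$-H\"older functions, and $\tau_*$ is the largest possible H\"older constant. For $p>1$ such functions are constant, which explains why every positive lag works. For $p=1$ the problem reduces to half-spaces, much as in threshold growth models \cite{GG}, and we apply an inequality of Proschan \cite{Pro}. Section \ref{s:endpoint} treats the critical lag by a potential function. Section \ref{s:examples} contains the counterexamples, and Section \ref{s:full} gathers the results.

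\section{Preliminaries}

We fix the notation and compare our definitions with those in the literature.

\subsection{Basic assumptions}
Throughout, $n\ge1$, $p>0$ and $q=\min\{1,p\}$. For $x\in\R^n$ we write $\|x\|$, $|x|$ and $\|x\|_1$ for the maximum, Euclidean and $\ell^1$ norms, and $\one=(1,\dots,1)$. The parabolic distance is
\[
\dist_p\big((x,t),(x',t')\big)=\max\{\|x-x'\|,|t-t'|^{1/p}\}.
\]
Its $q$th power is a metric. We write $B(z,r)=\{z':\dist_p(z,z')<r\}$ and $d=\dist_p(\cdot,E)$. Cubes and rectangles are open and parallel to the axes, and $P(z,r)$ is the rectangle with center $z$ and side length $r$. Since $d$ is continuous, $h(R)=\max_{\overline R}d$ and $\essinf_Rd^{-\alpha}=h(R)^{-\alpha}$. By \eqref{e:wp}, a weakly porous set has $h(R)>0$ for all $R$.

Our conditions are invariant under translations, the dilations $(x,t)\mapsto(\lambda x,\lambda^pt)$, and reflections and permutations of the spatial coordinates. The letters $C$ and $\kappa$ denote large and small positive constants, which may change from line to line. Finally,
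\[
\Gamma(u)=\min\{1,\max\{0,u\}\}.
\]

\subsection{Parabolic Muckenhoupt classes}
For a cube $Q$ of side length $L$ and $0\le\gamma<1$, let $R^-(\gamma)=Q\times(t-L^p,t-\gamma L^p)$ and $R^+(\gamma)=Q\times(t+\gamma L^p,t+L^p)$. The class $A_1^+(\gamma)$ is defined by \eqref{e:A1} with $R^-(\gamma)$ and $R^+(\gamma)$ in place of $R$ and $R^{1+\tau}$.

\begin{lemma}\label{l:classes}
For $p>0$ and $0\le\gamma<1$ we have $A_1^+(\gamma)=A_1^+[2\gamma]$.
\end{lemma}

\begin{proof}
The rectangle $R=Q\times(t-(1+\gamma)L^p,t-\gamma L^p)$ contains $R^-(\gamma)$, and $R^{1+2\gamma}$ contains $R^+(\gamma)$. Hence $A_1^+[2\gamma]\subseteq A_1^+(\gamma)$.

Conversely, let $w\in A_1^+(\gamma)$ and let $R=Q\times I$ have side length $1$. For intervals $J$ of length $1-\gamma$ put $m(J)=\essinf_{Q\times J}w$. If $0<u\le1+\gamma$, then $Q\times(J+u)$ is a countable union of sets $P^+(\gamma)$ with $(1+\gamma)l(P)^p=u$. The corresponding sets $P^-(\gamma)$ lie in $Q\times J$, so $m(J)\le Cm(J+u)$. Therefore
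\[
\avg{Q\times J}w\le Cm(J+1+\gamma)\le Cm(J+u),\qquad 1+\gamma\le u\le2+2\gamma.
\]
If $J\subseteq I$ and $J+u\subseteq I+1+2\gamma$, then $u$ is in this range. Covering $I$ and $I+1+2\gamma$ by finitely many intervals of length $1-\gamma$ gives \eqref{e:A1}.
\end{proof}

\subsection{Parabolic weak porosity}
Call $S=Q\times J$ a \emph{box} if $l(Q)^p/2\le|J|\le l(Q)^p$. Write $l(S)=l(Q)$ and $S^\psi=S+(0,\psi|J|)$. The first lemma shows that the value of $\theta>0$ is immaterial as long as $c$ may change; compare \cite[Corollary 5.2]{LMV} and \cite[Corollary 3.8]{KKYY}.

\begin{lemma}\label{l:translation}
Let $E$ be $(c,\delta,\theta)$-weakly porous and let $\psi>0$. There are $c',\delta'\in(0,1)$ such that $|\{z\in S:d(z)>\delta'h(S^\psi)\}|\ge c'|S|$ for every box $S$.
\end{lemma}

\begin{proof}
Let $S=Q\times J$ and $t_0=\inf J$. Choose $z=(x,t)\in\overline{S^\psi}$ with $d(z)=h(S^\psi)$, and fix an integer $k\ge(\psi+1)/\theta$. Since $\psi|J|\le t-t_0\le(\psi+1)|J|$, there is a rectangle
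\[
P=Q'\times\Big(t_0,t_0+\frac{t-t_0}{k\theta}\Big)\subseteq S\qquad\text{with }x\in\overline{Q'},
\]
and $|P|\ge\kappa|S|$. Then $z\in\overline{P^{k\theta}}$. By \eqref{e:wp} we have $h(R)\ge\delta h(R^\theta)$ for all $R$, so $h(P^\theta)\ge\delta^{k-1}h(S^\psi)$. Now apply \eqref{e:wp} to $P$.
\end{proof}

For $p>1$, \cite[Definition 3.3]{LMV} requires the following of every box $S$. The $E$-free dyadic boxes of $S$ whose measure is at least $\delta$ times that of the largest $E$-free dyadic box of $S^\theta$ cover at least the fraction $c$ of $S$. The dyadic boxes of generation $i$ partition $S$ and have side length $2^{-ib}l(S)$, with a fixed integer $b$ \cite[Corollary 2.2]{LMV}.

\begin{lemma}\label{l:dyadic}
Let $p>1$ and $\theta>0$. The dyadic condition holds for some $c,\delta$ if and only if \eqref{e:wp} holds for some $c,\delta$.
\end{lemma}

\begin{proof}
We use two facts. First, a box of side length $\ell$ has diameter at most $\ell$. So the set $\{z\in S:d(z)>r\}$ is covered by $E$-free dyadic boxes of one generation, with side length comparable to $\min\{r,l(S)\}$. Second, in an $E$-free box of side length $\ell$ we have $d\ge\kappa\ell$ on a concentric box of half the measure. Hence the largest $E$-free dyadic box of $S^\theta$ has side length comparable to $\min\{h(S^\theta),l(S)\}$.

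If $h(S^\theta)\ge Cl(S)$ with $C$ large, then $d\ge h(S^\theta)/2$ on $S$, and both conditions are trivial for $S$. Otherwise the minimum is comparable to $h(S^\theta)$. Then the second fact turns the dyadic condition into \eqref{e:wp}. The first fact turns the conclusion of Lemma \ref{l:translation}, with $\psi=\theta$, into the dyadic condition.
\end{proof}

\section{Distance weights via porosity and doubling}\label{s:weights}

This section contains the two directions of Theorem \ref{t:char}.

\subsection{Necessity}
This direction follows from Chebyshev's inequality.

\begin{proposition}\label{p:nec}
If $d^{-\alpha}\in A_1^+[\tau]$ with $\alpha>0$, then $E$ is $\tau$-doubling with $D=(n+p)/\alpha$, and $E$ is $(1/2,\delta,1+\tau)$-weakly porous for some $\delta$.
\end{proposition}

\begin{proof}
Let $H=h(R^{1+\tau})$. This is positive because $d^{-\alpha}$ is locally integrable. For $P\subseteq R$ we have $|P|h(P)^{-\alpha}\le\int_Rd^{-\alpha}\le C|R|H^{-\alpha}$, which is \eqref{e:doubling}. Likewise $|\{z\in R:d(z)\le\delta H\}|\le C\delta^\alpha|R|$.
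\end{proof}

\subsection{Sufficiency}
The doubling condition keeps the rectangles of the covering argument small, so that the argument can be run inside $R$.

\begin{theorem}\label{t:suff}
Let $E$ be $(c,\delta,\theta)$-weakly porous and satisfy \eqref{e:doubling}. There is $\kappa_0=\kappa_0(n,p,c)>0$ such that $d^{-\alpha}\in A_1^+[\tau]$ whenever
\[
0<\alpha<\min\Big\{\frac qD,\frac{\kappa_0}{\log(1/\delta)}\Big\}.
\]
\end{theorem}

\begin{proof}
Let $\eta=\frac c2\,5^{-(n+p)/q}$, and fix an integer $m\ge2$ with $\lambda=(1-\eta)\frac m{m-1}<1$. We may assume that $l(R)=1$. Put $H=h(R^{1+\tau})$ and consider the open sets $O_k=\{d<\delta^kH\}$.

By \eqref{e:wp}, if $|P\cap O_{k+1}|>(1-c)|P|$, then $P^\theta\subseteq O_k$. It follows that $P\subseteq O_{k+1}$ implies $P^u\subseteq O_k$ for $0<u\le\theta$. Indeed, $P$ is the union of its subrectangles $S$ with $\theta l(S)^p=ul(P)^p$, and $P^u$ is the union of the corresponding $S^\theta$. Iterating, we obtain
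\begin{equation}\label{e:stack}
|P\cap O_{k+m}|>(1-c)|P|\quad\Longrightarrow\quad\widehat P:=\bigcup_{\theta\le u\le m\theta}P^u\subseteq O_k.
\end{equation}

Let $r_k=(2C_0\delta^k)^{1/D}$. By \eqref{e:doubling}, no subrectangle of $R$ with side length $r_k$ is contained in $O_k$. Let $R_k$ be the set of $z\in R$ such that $P(z,r_k)^u\subseteq R$ for all $0\le u\le m\theta$. Then $|R\setminus R_k|\le(n+1+m\theta)r_k^q$.

Let $z\in O_{k+m}\cap R_k$. The density of $O_{k+m}$ in $P(z,r)$ is continuous in $r$ and equals $1$ for small $r$. For $r=r_k$ it is at most $1-c$, by \eqref{e:stack} and the choice of $r_k$. So it equals $1-c/2$ for some rectangle $P_z=P(z,r)$ with $r<r_k$. Put $\Omega=\bigcup_zP_z$ and $\widehat\Omega=\bigcup_z\widehat P_z$. By \eqref{e:stack} and the definition of $R_k$, we have $\widehat\Omega\subseteq O_k\cap R$.

The rectangles $P(z,r)$ are the balls of radius $r^q$ for the metric $\max\{2\|x-x'\|,(2|t-t'|)^{1/p}\}^q$. The $5r$-covering lemma gives disjoint rectangles $P_i$ among the $P_z$ with $|\Omega|\le5^{(n+p)/q}\sum_i|P_i|$. Hence $|\Omega\setminus O_{k+m}|\ge\frac c2\sum_i|P_i|\ge\eta|\Omega|$, and
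\[
|O_{k+m}\cap R_k|\le(1-\eta)|\Omega|.
\]

Next we compare $\Omega$ and $\widehat\Omega$ on a line parallel to the time axis. If $P_z$ meets the line in $(t,t+\ell)$, then $\widehat P_z$ meets it in $(t+\theta\ell,t+(m\theta+1)\ell)$. The latter interval lies in a component $J$ of the section of $\widehat\Omega$, so $(m-1)\theta\ell\le|J|$. Thus
\[
(t,t+\ell)\subseteq\Big(\inf J-\frac{|J|}{m-1},\ \sup J\Big).
\]
Summing over $J$ and using Fubini's theorem gives $|\Omega|\le\frac m{m-1}|\widehat\Omega|$. Altogether,
\[
|O_{k+m}\cap R|\le\lambda|O_k\cap R|+C\delta^{kq/D}.
\]
Therefore $|O_{jm}\cap R|\le C\mu^j$ for all $j\ge0$, whenever $\max\{\lambda,\delta^{mq/D}\}<\mu<1$. In particular $|E\cap R|=0$, and
\[
\int_Rd^{-\alpha}\le H^{-\alpha}\Big(1+C\sum_{j\ge0}\delta^{-\alpha m(j+1)}\mu^j\Big).
\]
With $\kappa_0=\log(1/\lambda)/m$, the assumption on $\alpha$ lets us choose $\mu<\delta^{\alpha m}$, and the series converges.
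\end{proof}

\section{The critical time-lag}\label{s:critical}

From now on we fix $\theta>0$ and $0<c<\theta_*$. We define the critical lag, prove the doubling property above it, and compute its value.

\subsection{Thick sets}
A closed set $U\subseteq\Rn$ is \emph{thick} if $|U\cap R|\ge c|R|$ whenever $U$ meets $R^\theta$. The same then holds whenever $U$ meets $\overline{R^\theta}$, because $|U\cap R|$ is continuous under translations of $R$.

Let $f$ be continuous on $\R^n$. The highest rectangle $R$ over a cube $Q$ for which $\overline{R^\theta}$ meets the subgraph $\{t\le f(x)\}$ has its lower face at time $\max_{\overline Q}f-\theta l(Q)^p$. So the subgraph is thick if and only if
\begin{equation}\label{e:adm}
\avg Q\Gamma\Big(\theta-\frac{\max_{\overline Q}f-f(x)}{l(Q)^p}\Big)\,dx\ge c\qquad\text{for every cube }Q.
\end{equation}
We call such an $f$ \emph{admissible}. Constants are admissible. Let $[f]_p=\sup_{x\ne y}|f(x)-f(y)|/\|x-y\|^p$.

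\begin{definition}\label{d:critical}
The \emph{critical time-lag} is $\tau_*=\tau_*(n,p,c,\theta)=\sup\{[f]_p:f\text{ is admissible}\}$.
\end{definition}

\begin{lemma}\label{l:thick}
Every thick set other than $\emptyset$ and $\Rn$ is the subgraph of an admissible function. Moreover,
\[
\tau_*\le A_0:=\frac{2^p(1+\theta)}{1-(1-c/2)^{p/n}}.
\]
\end{lemma}

\begin{proof}
Let $U$ be thick, $(x,t)\in U$ and $y\ne x$. Let $Q$ be the cube with center $y$ and side length $L=2\|x-y\|$. Choose $R$ over $Q$ so that $(x,t)$ lies on the upper face of $R^\theta$. Put $\beta=(1-c/2)^{1/n}$. The part of $R$ over the concentric cube of side length $\beta L$ has measure $(1-c/2)|R|$, so it meets $U$. This gives $(x',t')\in U$ with $\|x'-y\|\le\beta\|x-y\|$ and $0\le t-t'\le(1+\theta)L^p$. We iterate and use that $U$ is closed. It follows that
\begin{equation}\label{e:move}
(y,t'')\in U\quad\text{for some }t''\text{ with }0\le t-t''\le A_0\|x-y\|^p.
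\end{equation}

Now let $L>0$ be arbitrary, and take $R$ of side length $L$ with $(x,t)$ on the upper face of $R^\theta$. Pick a point of $U\cap R$ and use \eqref{e:move} to return to the line over $x$. We find $(x,t')\in U$ with $\theta L^p\le t-t'\le(1+\theta+A_0)L^p$.

Thus the closed set $U_x=\{t:(x,t)\in U\}$ is nonempty for every $x$, and each of its points is a limit of smaller points of $U_x$. So $U_x$ is $\R$ or a half-line $(-\infty,f(x)]$. By \eqref{e:move}, either $U=\Rn$, or $f$ is finite everywhere and $[f]_p\le A_0$.
\end{proof}

In particular, a thick set that contains the origin contains $\{t\le-\tau_*\|x\|^p\}$.

\subsection{Doubling above the critical lag}
We transfer this inclusion to distance functions.

\begin{lemma}\label{l:compact}
Let $\tau>\tau_*$ and $\varepsilon>0$. There is $N=N(n,p,c,\theta,\tau,\varepsilon)$ with the following property. Let $E$ be $(c,\delta,\theta)$-weakly porous, and let $z=(x,t)$ and $z'=(x',t')$ satisfy $t>t'$ and $t-t'\ge\tau\|x-x'\|^p$. Then $B(z',\varepsilon(t-t')^{1/p})$ contains a point at which $d\ge\delta^Nd(z)$.
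\end{lemma}

\begin{proof}
Suppose that the claim fails for each $N=j$, with data $E_j$, $\delta_j$, $z_j$ and $z_j'$. We may assume that $z_j=0$ and $z_j'=(x_j,-1)$, where $\tau\|x_j\|^p\le1$. Let $d_j$ be the distance to $E_j$, and put $U_{j,k}=\{d_j\ge\delta_j^kd_j(0)\}$ for $k\ge0$. These closed sets contain the origin, and $U_{j,k}$ misses $B(z_j',\varepsilon)$ when $k\le j$.

Pass to a subsequence along which $z_j'\to z_\infty'$ and, for each $k$, the Euclidean distance to $U_{j,k}$ converges locally uniformly to a function $g_k$. Let $U_k=\{g_k=0\}$, and let $U$ be the closure of $\bigcup_kU_k$. Every point of $U_k$ is a limit of points of $U_{j,k}$. Hence $U$ misses $B(z_\infty',\varepsilon)$.

Suppose that $U$ meets $R^\theta$. Then, for some $k$ and all large $j$, so does $U_{j,k}$. By \eqref{e:wp} we have $|U_{j,k+1}\cap R|\ge c|R|$. For any $\eta>0$ and large $j$, the set $U_{j,k+1}\cap R$ lies in $\{g_{k+1}<\eta\}$. Letting $\eta\to0$ gives $|U_{k+1}\cap R|\ge c|R|$. So $U$ is thick and contains the origin. Therefore it contains $z_\infty'$, a contradiction.
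\end{proof}

\begin{theorem}\label{t:above}
Let $\tau>\tau_*$ and let $E$ be $(c,\delta,\theta)$-weakly porous. There are $C$ and $D=C(n,p,c,\theta,\tau)\log(1/\delta)$ such that
\begin{equation}\label{e:cone}
d(x,t)\le C\max\Big\{1,\frac{(t-t')^{1/p}}r\Big\}^Dh\big(B((x',t'),r)\big)
\end{equation}
whenever $t-t'>\tau\|x-x'\|^p$ and $r>0$. In particular, $E$ is $\tau$-doubling with this $D$.
\end{theorem}

\begin{proof}
We may assume that $(x',t')=0$. Fix $0<b\le1/4$ with $(1-b)\tau>\tau_*$, and then $\varepsilon>0$ with $B((0,b),\varepsilon)\subseteq\{\tau\|x\|^p<t<1/2\}$. Apply Lemma \ref{l:compact} with the lag $(1-b)\tau$ to the points $(x,t)$ and $(0,bt)$. We get $(x_1,t_1)$ with $\tau\|x_1\|^p<t_1<t/2$ and $d(x_1,t_1)\ge\delta^Nd(x,t)$.

After $j$ such steps we reach a point within distance $\max\{1,\tau^{-1/p}\}(2^{-j}t)^{1/p}$ of the origin at which $d\ge\delta^{Nj}d(x,t)$. Take the least $j\ge0$ for which this distance is smaller than $r$. This gives \eqref{e:cone} with $D=Np\log_2(1/\delta)$.

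Finally, let $P\subseteq R$ have center $(x',t')$ and let $(x,t)\in R^{1+\tau}$. Then
\[
\tau\|x-x'\|^p\le\tau l(R)^p<t-t'\le(2+\tau)l(R)^p.
\]
Since $P$ contains $B((x',t'),2^{-1/q}l(P))$, we obtain \eqref{e:doubling}.
\end{proof}

\subsection{The value of the critical lag}
Let $X_0,\dots,X_n$ be independent and uniform in $(0,1)$, and write $X=(X_1,\dots,X_n)$. Define
\[
F(\xi)=\int_{(0,1)^n}\Gamma(\theta-\xi\cdot u)\,du=\mathbb P(X_0+\xi\cdot X\le\theta).
\]
Then $F(0)=\theta_*$, and $F(\xi)\to0$ as $\xi\to\infty$ in $[0,\infty)^n$. For $\xi\ne0$ we have
\begin{equation}\label{e:grad}
\nabla F(\xi)=-\int_{S_\xi}u\,du,\qquad S_\xi=\{u\in(0,1)^n:0<\theta-\xi\cdot u<1\}.
\end{equation}
The gradient is locally Lipschitz away from the origin, because $|S_\xi\triangle S_{\xi'}|\le C|\xi-\xi'|/|\xi|$. If $0<F(\xi)<1$, then $|S_\xi|>0$, and all partial derivatives are negative at $\xi$. Put
\begin{equation}\label{e:sigma}
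\sigma=\max\{\|\xi\|_1:\xi\in[0,\infty)^n,\ F(\xi)\ge c\}>0.
\end{equation}
Every maximizer satisfies $F(\xi)=c$. We write $\sigma_1$ for $\sigma$ in the case $n=1$.

\begin{proposition}\label{p:value}
If $p>1$, then $\tau_*=0$. If $p=1$, then $\tau_*=\sigma$. If $p<1$, then $\sigma_1/2\le\tau_*\le4n(1+\theta)/(pc)$.
\end{proposition}

\begin{proof}
For $p>1$, a function with $[f]_p<\infty$ is constant.

Let $p=1$. If $\xi$ is a maximizer in \eqref{e:sigma}, then $f(x)=\xi\cdot x$ is admissible and $[f]_1=\sigma$. Conversely, an admissible $f$ is Lipschitz by Lemma \ref{l:thick}. Letting $Q$ shrink to a point of differentiability in \eqref{e:adm} gives $F(|\partial_1f|,\dots,|\partial_nf|)\ge c$ there. So $\|\nabla f\|_1\le\sigma$ almost everywhere, and $[f]_1\le\sigma$.

Let $p<1$. The upper bound follows from Lemma \ref{l:thick} and $(1-c/2)^{p/n}\le1-pc/(2n)$. For the lower bound we check that $f(x)=\frac{\sigma_1}2|x_1|^p$ is admissible. By symmetry and scaling, we may assume that $x_1$ ranges over $(1-L,1)$ with $L\le2$. For $x_1=1-Lu$ we have $1-|x_1|^p\le1-|x_1|\le Lu\le2L^pu$. So the average in \eqref{e:adm} is at least $\int_0^1\Gamma(\theta-\sigma_1u)\,du=c$.
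\end{proof}

We use the following case of Proschan's theorem \cite{Pro}. If $X_1',\dots,X_n'$ are independent and uniform in $(-1/2,1/2)$, then, for every $v\ge0$, the probability $\mathbb P(|\lambda\cdot X'|\le v)$ is maximized over $\{\lambda\in[0,\infty)^n:\|\lambda\|_1=1\}$ by $\lambda=\one/n$.

\begin{lemma}\label{l:maximizer}
\begin{enumerate}
\item If $c\le\theta_*/2$, then $\sigma=(\theta^2-(\theta-1)_+^2)/(2c)$. If $c<\theta_*/2$, then the maximizers in \eqref{e:sigma} are exactly the points $\sigma e_i$.
\item If $c\ge\theta_*/2$, then $(\sigma/n)\one$ is a maximizer.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sigma_0$ be the claimed value. Put $v_0=(\theta-1)_+/\sigma_0$ and $v_1=\theta/\sigma_0$, so that
\begin{equation}\label{e:v01}
v_0+v_1=2c/\theta_*\le1.
\end{equation}
For $\lambda\in[0,\infty)^n$ with $\|\lambda\|_1=1$, let $G_\lambda(v)=\mathbb P(\lambda\cdot X\le v)$. Then $F(\sigma_0\lambda)=\sigma_0\int_{v_0}^{v_1}G_\lambda(v)\,dv$. If $\lambda=e_i$, then $G_\lambda(v)=v$ and $F(\sigma_0\lambda)=c$.

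Suppose that $\lambda$ has at least two nonzero coordinates. The density of $\lambda\cdot X$ is log-concave and symmetric about $1/2$. So $G_\lambda$ is convex on $[0,1/2]$, with $G_\lambda(1/2)=1/2$ and $G_\lambda(v)=O(v^2)$ as $v\to0$. Thus $G_\lambda(v)-v$ is negative on $(0,1/2)$ and odd about $1/2$. By \eqref{e:v01},
\[
F(\sigma_0\lambda)-c=\sigma_0\int_{v_0}^{\min\{v_1,1-v_1\}}(G_\lambda(v)-v)\,dv\le0,
\]
with strict inequality if $c<\theta_*/2$. Since $F$ decreases strictly along rays while $0<F<1$, the claims follow.

(ii) If $\theta<1$, then $F(\xi)=\theta-\|\xi\|_1/2$ for $\xi\in[0,\infty)^n$ with $\|\xi\|_1\le\theta$. Since $2(\theta-c)\le\theta$, we get $\sigma=2(\theta-c)$, and every such $\xi$ with $\|\xi\|_1=\sigma$ is a maximizer.

Let $\theta\ge1$, so that $c\ge1/2$. Let $\xi$ be a maximizer, and put $X_i'=X_i-1/2$ and $v=\theta-(1+\sigma)/2$. Then $v\ge0$, because $F(\xi)\ge1/2$. By symmetry,
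\[
F(\xi)=\tfrac12+\tfrac12\,\mathbb E\,k(\xi\cdot X'),\qquad k(w)=\mathbb P(|X_0'+w|\le v).
\]
The function $k$ is even and nonincreasing in $|w|$. Proschan's theorem gives $F((\sigma/n)\one)\ge F(\xi)$.
\end{proof}

\section{Doubling at the critical time-lag}\label{s:endpoint}

In this section $p=1$, so that $\tau_*=\sigma$. We assume that $n=1$ or $c<\theta_*/2$.

\subsection{Stability of the maximizers}
Under this assumption the maximizers in \eqref{e:sigma} are isolated, in the following quantitative sense.

\begin{lemma}\label{l:stable}
Let $\xi\in[0,\infty)^n$ satisfy $\xi_1=\max_i\xi_i$ and $\|\xi\|_1\ge\sigma$, and put $\xi'=\xi_2+\dots+\xi_n$. Then
\[
F(\xi)\le c-\kappa\min\{1,\|\xi\|_1-\sigma+\xi'\}.
\]
\end{lemma}

\begin{proof}
We have $S_{\sigma e_1}=J\times(0,1)^{n-1}$, where $J$ is an interval with midpoint $\bar u>0$. If $n\ge2$, then $J=(v_0,v_1)$, and $\bar u<1/2$ by \eqref{e:v01}. By \eqref{e:grad},
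\[
F(\xi)=c-|J|\big(\bar u(\|\xi\|_1-\sigma)+(\tfrac12-\bar u)\xi'\big)+o(|\xi-\sigma e_1|).
\]
Since $|\xi-\sigma e_1|\le\|\xi\|_1-\sigma+2\xi'$, this proves the claim near $\sigma e_1$. At all other points of the closed set under consideration we have $F<c$, by \eqref{e:sigma} and Lemma \ref{l:maximizer}. Since $F$ is continuous and tends to zero at infinity, the claim follows.
\end{proof}

\subsection{A potential estimate}
On the cone $\mathcal K=\{\sigma\|x\|<t\}$ define
\[
\Phi(x,t)=-\sum_{i=1}^n\log\Big(1-\frac{\sigma^2x_i^2}{t^2}\Big)\ge0.
\]
Near the boundary of the cone, one application of \eqref{e:wp} lowers $\Phi$ by a fixed amount.

\begin{lemma}\label{l:step}
Let $E$ be $(c,\delta,\theta)$-weakly porous. For every $z=(x,t)\in\mathcal K$ with $2\sigma\|x\|\ge t$, there is $z'=(x',t')\in\mathcal K$ with
\[
t'\le2t,\qquad d(z')\ge\delta d(z),\qquad\Phi(z')\le\Phi(z)-\kappa,
\]
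where $\kappa=\kappa(n,c,\theta)>0$.
\end{lemma}

\begin{proof}
Put $y_i=\sigma x_i/t$ and $m_i=1-y_i^2$. We may assume that $1>y_1\ge\dots\ge y_n\ge0$, so that $y_1\ge1/2$. If $n=1$, set $y_2=0$ and $m_2=1$. Let
\[
W=\sum_{i=1}^n\frac{y_i^2}{m_i},\qquad\xi_i=\frac{\sigma y_i}{m_iW}.
\]
Then $\xi_1=\max_i\xi_i$ and $Wm_2\ge1/4$. Also,
\[
\|\xi\|_1-\sigma=\frac\sigma W\sum_{i=1}^n\frac{y_i}{1+y_i}\ge\frac\sigma{3W},\qquad
\|\xi\|_1-\sigma+\xi'\ge\frac\sigma W\Big(\frac13+\frac{y_2}{m_2}\Big)\ge\frac\sigma{3Wm_2}.
\]
By Lemma \ref{l:stable}, there is $\kappa_1=\kappa_1(n,c,\theta)>0$ such that $F(\xi)\le c-2\kappa_1/(Wm_2)$.

Let $L=\varepsilon m_2t$, where $\varepsilon>0$ is small, and consider the rectangle
\[
R=\{(x-Lu,t-Lv):u\in(0,1)^n,\ \theta-1<v<\theta\}.
\]
The point $z$ is a corner of $R^\theta$, so $h(R^\theta)\ge d(z)$. The part of $R$ where $v-\xi\cdot u>-\kappa_1/(Wm_2)$ has relative measure at most $F(\xi)+\kappa_1/(Wm_2)<c$. By \eqref{e:wp}, there is a point $z'=(x-Lu,t-Lv)$ outside this part with $d(z')\ge\delta d(z)$. With $Z_i=y_iv-\sigma u_i$, it satisfies
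\begin{equation}\label{e:good}
\sum_{i=1}^n\frac{y_i}{m_i}Z_i=W(v-\xi\cdot u)\le-\frac{\kappa_1}{m_2}.
\end{equation}

For small $\varepsilon$ we have $t/2\le t'\le2t$. Moreover $\sigma x_i'/t'=y_i+\Delta_i$, where $\Delta_i=\varepsilon(t/t')m_2Z_i$, so $|\Delta_i|\le C\varepsilon m_2$. Put $m_i'=1-(y_i+\Delta_i)^2$ and $b_i=-2y_i\Delta_i/m_i$. By \eqref{e:good}, $\sum_ib_i\ge\kappa_1\varepsilon$. For $i\ge2$ we have $m_i\ge m_2$, so $|b_i|\le C\varepsilon$ and
\[
\frac{m_i'}{m_i}=1+b_i-\frac{\Delta_i^2}{m_i}\ge1+b_i-C\varepsilon^2.
\]
The number $b_1$ may be large. However, $b_1\ge b:=\kappa_1\varepsilon-\sum_{i\ge2}b_i$, where $|b|\le C\varepsilon$. The factor $1+\Delta_1/(2y_1)$ is positive and within $C\varepsilon$ of $1$. Hence
\[
\frac{m_1'}{m_1}=1+b_1\Big(1+\frac{\Delta_1}{2y_1}\Big)\ge1+b-C\varepsilon^2.
\]
For small $\varepsilon$ all the $m_i'$ are positive, so $z'\in\mathcal K$. Adding the logarithms gives $\Phi(z)-\Phi(z')\ge\kappa_1\varepsilon-C\varepsilon^2$. It remains to fix $\varepsilon=\varepsilon(n,c,\theta)$ small.
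\end{proof}

\begin{theorem}\label{t:endpoint}
Let $p=1$, and let $n=1$ or $c<\theta_*/2$. Then every $(c,\delta,\theta)$-weakly porous set is $\tau_*$-doubling.
\end{theorem}

\begin{proof}
Let $P=P(0,r)\subseteq R$ with $l(R)=1$, and let $z=(x,t)\in R^{1+\sigma}$. Then $\|x\|\le1$ and $\sigma+r/2\le t\le\sigma+2$. So $z\in\mathcal K$ and $\Phi(z)\le n\log((2\sigma+1)/r)$. Since $\Phi\ge0$, Lemma \ref{l:step} can be applied only $j\le C\log(2/r)$ times in succession. We arrive at a point $z'=(x',t')$ with
\[
2\sigma\|x'\|<t'\le2^j(\sigma+2),\qquad d(z')\ge\delta^jd(z).
\]
By \eqref{e:cone} with the lag $2\sigma$, we have $d(z')\le C(2^j/r)^Dh(P)$. Hence $d(z)\le Cr^{-D'}h(P)$, with $C$ and $D'$ independent of $z$, $P$ and $R$.
\end{proof}

\section{Weakly porous sets without doubling}\label{s:examples}

All our examples are discrete sets that become exponentially dense above a graph.

\subsection{Nets above a graph}
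Let $f$ satisfy $|f(x)-f(y)|\le A\|x-y\|^q$ on $\R^n$, and put $s(x,t)=t-f(x)$. Then
\begin{equation}\label{e:s}
|s(z)-s(z')|\le A\dist_p(z,z')^q+\dist_p(z,z')^p.
\end{equation}
Let $E=E_f$ be a maximal subset of $\{s\ge0\}$ with $\dist_p(a,a')\ge\min\{e^{-s(a)},e^{-s(a')}\}$ for distinct $a,a'\in E$. It is nonempty and locally finite, hence closed. Put
\[
\phi(u)=e^{-u}\ \text{ for }u\ge0,\qquad\phi(u)=(1-u)^{1/p}\ \text{ for }u\le0.
\]
This function is decreasing, and $\phi(u)\le C\phi(u+1)$. Constants in this section may depend on $A$.

\begin{lemma}\label{l:net}
\begin{enumerate}
\item We have $d\le C\phi(s)$ everywhere, and $d\ge\kappa\phi(s)$ on $\{s\le-1\}$.
\item Let $\psi>0$. If $l(R)\le1$ and $\delta>0$, then $|\{d\le\delta h(R^\psi)\}\cap R|\le C\delta^{n+p}|R|$.
\item If $l(P)=1$, $z\in P$ and $r>0$, then $|\{d\le r\}\cap P|\le C(r/\phi(s(z)))^{n+p}$.
\end{enumerate}
\end{lemma}

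\begin{proof}
(i) On $\{s\ge0\}$ the upper bound follows from maximality. On $\{s<0\}$ we first move along the time axis to the graph. If $s(z)\le-1$ and $a\in E$, then $1\le|s(z)|\le s(a)-s(z)$. By \eqref{e:s}, first $\dist_p(z,a)\ge\kappa$, and then $|s(z)|\le C\dist_p(z,a)^p$.

Next let $l(R)\le1$, $z\in R$ and $\rho=\min\{l(R),\phi(s(z))\}$. We claim that
\begin{equation}\label{e:count}
|\{d\le r\}\cap R|\le C(r/\rho)^{n+p}|R|,\qquad r>0.
\end{equation}
We may assume that $r\le\rho$. By \eqref{e:s}, the points $a\in E$ within distance $r$ of $R$ satisfy $e^{-s(a)}=\phi(s(a))\ge\kappa\rho$. So they are $\kappa\rho$-separated, and there are at most $C(l(R)/\rho)^{n+p}$ of them. Each contributes at most $Cr^{n+p}$ to the measure. This proves \eqref{e:count}.

(ii) Let $H=h(R^\psi)$. Then $H\le C\phi(s(z))$ by (i) and \eqref{e:s}. If $H/l(R)$ is large, then $d\ge\kappa H$ on $R$ by the triangle inequality, and the claim is trivial. Otherwise $H\le C\rho$, and \eqref{e:count} applies.

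(iii) If $\phi(s(z))$ is large, then $s\le-1$ on $P$, and the claim follows from (i). Otherwise \eqref{e:count} applies.
\end{proof}

The next lemma will let us keep the exact value of $c$.

\begin{lemma}\label{l:gain}
Let $Y$ be a function on $[0,1]^n$ with $|Y(u)-Y(v)|\le A\|u-v\|^q$ and $\int\Gamma(Y)\ge c$. There are $\kappa=\kappa(n,q,A,c)\in(0,1)$ and a cube $Q'\subseteq(0,1)^n$ of side length $\kappa$ such that
\[
\int\Gamma(Y+\beta)\ge c+\int_{Q'}\min\{\beta,\kappa\}\qquad\text{for all measurable }\beta\ge0.
\]
\end{lemma}

\begin{proof}
If $\int\Gamma(Y)\ge(1+c)/2$, then any cube with $\kappa\le(1-c)/2$ will do. Otherwise $\min Y\le(1+c)/2$ and $\max Y\ge c$, so $Y$ takes a value in $[c,(1+c)/2]$. Near that point there is a cube $Q'$ on which $0\le Y\le1-\kappa$. On $Q'$ we have $\Gamma(Y+\beta)\ge\Gamma(Y)+\min\{\beta,\kappa\}$.
\end{proof}

\begin{proposition}\label{p:net}
\begin{enumerate}
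\item Suppose that there is $K\ge0$ such that
\begin{equation}\label{e:approx}
\avg Q\Gamma\Big(\theta-\frac{\max_{\overline Q}f-f(x)-K}{l(Q)^p}\Big)\,dx\ge c\qquad\text{whenever }l(Q)\ge1.
\end{equation}
Then $E_f$ is $(c,\delta,\theta)$-weakly porous for some $\delta$.
\item If $E_f$ satisfies \eqref{e:doubling}, then $f(x)-f(y)\le\tau L^p+D\log L+C$ whenever $L=\|x-y\|\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Rectangles of side length at most $1$ are covered by Lemma \ref{l:net}(ii). Let $R$ have base $Q$ and side length $L\ge1$. Put $s_0=\min_{\overline{R^\theta}}s$ and $H=h(R^\theta)$, so that $H\le C\phi(s_0)$. The left side of \eqref{e:approx} equals $|\{s\le s_0+K\}\cap R|/|R|$, and the same identity holds with $K+1$ in place of $K$. We rescale $Q$ to the unit cube, which gives the H\"older constant $AL^{q-p}\le A$, and apply Lemma \ref{l:gain} with $\beta=L^{-p}$. This yields
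\[
|\{s\le s_0+K+1\}\cap R|\ge c|R|+\kappa L^n.
\]
It now suffices to show that the set $Z=\{z\in R:s(z)\le s_0+K+1,\ d(z)\le\delta H\}$ has measure at most $\kappa L^n$ when $\delta$ is small.

At points with $s\le\min\{-1,s_0+K+1\}$ we have $d\ge\kappa H$ by Lemma \ref{l:net}(i). So $Z\subseteq\{s>-1\}$ for small $\delta$, and we may assume that $s_0\ge-K-2$. Tile $\Rn$ by unit rectangles arranged in columns. At most $CL^n$ columns meet $R$. In each column, the values of $s$ at the centers of the rectangles that meet $Z$ lie in $[-C,s_0+C]$ and differ by nonzero integers. On $[-C,\infty)$ the function $\phi(u)$ is comparable to $e^{-u}$. Lemma \ref{l:net}(iii) therefore gives
\[
|Z|\le CL^n\sum_{j\ge0}(\delta e^{-j})^{n+p}\le C\delta^{n+p}L^n.
\]

(ii) Take a cube $Q$ of side length $L$ with $x,y\in\overline Q$. Choose $R$ over $Q$ so that the lower face of $R^{1+\tau}$ is at time $f(x)-1$. Then $h(R^{1+\tau})\ge\kappa$ by Lemma \ref{l:net}(i). Put $\Lambda=f(x)-f(y)-\tau L^p$. The point over $y$ on the upper face of $R$ has $s=\Lambda-1$. It lies in the closure of a unit rectangle $P\subseteq R$, and $h(P)\le C\phi(\Lambda)$. By \eqref{e:doubling}, $\phi(\Lambda)\ge\kappa L^{-D}$, which is the claim.
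\end{proof}

\subsection{Sharpness of the critical lag}
It remains to choose the function $f$.

\begin{theorem}\label{t:sharp}
In each of the following cases there is a set that is $(c,\delta,\theta)$-weakly porous for some $\delta$, but not $\tau$-doubling:
\begin{enumerate}
\item $p>1$ and $\tau=0$;
\item $p\le1$ and $0\le\tau<\tau_*$;
\item $p=1$, $n\ge2$, $c\ge\theta_*/2$ and $\tau=\tau_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we find $f$ that satisfies \eqref{e:approx} but violates the conclusion of Proposition \ref{p:net}(ii) for all $C$ and $D$.

(i) Take $f(x)=x_1$, and choose $K$ with $L\le(\theta_*-c)L^p+K$ for all $L$. The integrand in \eqref{e:approx} is then at least $c$, while $f(Le_1)-f(0)=L$.

(ii) Let $f$ be the supremum of all admissible functions that vanish at the origin. Then $[f]_p\le\tau_*$. Given $Q$ and $\varepsilon>0$, there is an admissible $g\le f$ with $\max_{\overline Q}g\ge\max_{\overline Q}f-\varepsilon$. Letting $\varepsilon\to0$ shows that $f$ is admissible. Admissibility is preserved by $g\mapsto\lambda^{-p}(g(y+\lambda\,\cdot)-g(y))$. Hence $f(\lambda x)=\lambda^pf(x)$ for $\lambda>0$, and $f(x)>\tau$ for some $x$ with $\|x\|=1$. So $f(Lx)-f(0)-\tau L^p$ is a positive multiple of $L^p$.

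(iii) By Lemma \ref{l:maximizer}, $\xi^*=(\sigma/n)\one$ satisfies $F(\xi^*)=c$. By \eqref{e:grad} and symmetry, $\nabla F(\xi^*)=-a\omega^*$, where $a>0$ and $\omega^*=\one/\sqrt n$. Let $\eta>0$ be small and $\zeta=\xi^*-\eta\omega^*$. If $|\xi-\zeta|\le\eta$, then $\xi$ has positive coordinates and $|\xi-\xi^*|^2\le2\eta(\xi^*-\xi)\cdot\omega^*$. Since $\nabla F$ is locally Lipschitz, we can fix $\eta$ so that
\begin{equation}\label{e:ball}
F(\xi)\ge c+a(\xi^*-\xi)\cdot\omega^*-C|\xi-\xi^*|^2\ge c\qquad\text{whenever }|\xi-\zeta|\le\eta.
\end{equation}
Define the Lipschitz function
\[
f(x)=\zeta\cdot x+\eta|x|+\sqrt{1+|x|}.
\]
Then $f(L\one)-f(0)-\sigma L=\sqrt{1+\sqrt nL}-1$, which grows faster than $\log L$.

To verify \eqref{e:approx}, let $Q$ have side length $L\ge1$, and let $x_0$ maximize $f$ on $\overline Q$. Write $x_0=|x_0|\omega$ with $|\omega|=1$, and put
\[
\xi=\zeta+\eta\omega,\qquad x^\perp=x-(\omega\cdot x)\omega,\qquad M=1+|x_0|+\sqrt nL.
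\]
For $x\in Q$ we have $|x|\le M$, so $|x|-\omega\cdot x\ge|x^\perp|^2/(2M)$. Also, for every $\varepsilon>0$,
\[
\sqrt{1+|x_0|}-\sqrt{1+|x|}\le\frac{\min\{1+|x_0|,\sqrt nL\}}{\sqrt{1+|x_0|}}\le\frac{2\sqrt nL}{\sqrt M}\le\frac{\varepsilon L^2}M+\frac n\varepsilon.
\]
With $K=n/\varepsilon$ and $\mu=L/M\le1$, these two estimates give
\[
\theta-\frac{f(x_0)-f(x)-K}L\ge Y+\beta-\varepsilon\mu,\qquad
Y=\theta-\frac{\xi\cdot(x_0-x)}L,\quad\beta=\frac{\eta\mu|x^\perp|^2}{2L^2}.
\]
The average of $\Gamma(Y)$ over $Q$ is at least $F(\xi)$, and $F(\xi)\ge c$ by \eqref{e:ball}. We apply Lemma \ref{l:gain} on the rescaled cube. Since $n\ge2$, we have $|x^\perp|\ge\kappa L$ on at least half of the subcube given by that lemma. So the average of $\Gamma(Y+\beta)$ is at least $c+\kappa_2\mu$, where $\kappa_2>0$ does not depend on $Q$ or $\varepsilon$. As $\Gamma$ is $1$-Lipschitz, the choice $\varepsilon=\kappa_2$ gives \eqref{e:approx}.
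\end{proof}

\section{Full characterization of distance weights}\label{s:full}

We now gather the results, and then turn to the range of powers.

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{t:char}]
Sufficiency is Theorem \ref{t:suff}. Necessity follows from Proposition \ref{p:nec} and Lemma \ref{l:translation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lag}]
By Theorem \ref{t:char}, $\tau\in\mathcal L$ if and only if every $(c,\delta,\theta)$-weakly porous set is $\tau$-doubling. Theorem \ref{t:above} gives $(\tau_*,\infty)\subseteq\mathcal L$, and Theorem \ref{t:sharp}(ii) excludes the smaller lags. The point $\tau_*$ is decided for $p>1$ by Theorem \ref{t:sharp}(i), and for $p=1$ by Theorems \ref{t:endpoint} and \ref{t:sharp}(iii). The values of $\tau_*$ come from Proposition \ref{p:value} and Lemma \ref{l:maximizer}.
\end{proof}

\begin{corollary}\label{c:final}
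Let $p>0$ and $\theta>0$. A nonempty closed set is $(c,\delta,\theta)$-weakly porous for some $c,\delta\in(0,1)$ if and only if $d^{-\alpha}\in A_1^+[\tau]$ for some $\alpha>0$ and $\tau>0$. If $c<\theta_*$, one can take any $\tau>\tau_*$ and $\alpha=\kappa/\log(1/\delta)$, where $\kappa=\kappa(n,p,c,\theta,\tau)>0$.
\end{corollary}

\begin{proof}
Combine Theorems \ref{t:char}, \ref{t:suff} and \ref{t:above}, after decreasing $c$ if necessary.
\end{proof}

The constant $\kappa$ comes from the compactness argument, so it is not explicit.

\subsection{The range of powers without time-lag}

\begin{proof}[Proof of Theorem \ref{t:closed}]
Let $b=(n+p)/\alpha_0$, $f(x)=b\log(1+\|x\|)$ and $E=E_f$. If $\alpha\ge n+p$, then $d^{-\alpha}$ is not integrable near the points of $E$. If $d^{-\alpha}\in A_1^+(0)$, then \eqref{e:doubling} holds with $\tau=0$ and $D=(n+p)/\alpha$, by Proposition \ref{p:nec}. Proposition \ref{p:net}(ii) with $y=0$ then gives $b\le D$, that is, $\alpha\le\alpha_0$.

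Conversely, let $0<\alpha<n+p$ and $\tau\ge0$. For $l(R)\le1$, the inequality \eqref{e:A1} follows by integrating Lemma \ref{l:net}(ii). Let $R$ have base $Q$ and side length $L\ge1$. Cover $R$ by unit rectangles inside $R$ with bounded overlap. Integrating Lemma \ref{l:net}(iii) gives $\int_Rd^{-\alpha}\le C\int_R\phi(s)^{-\alpha}$.

Put $s_0=\min_{\overline{R^{1+\tau}}}s$ and $M=\max_{\overline Q}\|x\|$. We have $h(R^{1+\tau})\le C\phi(s_0)$. Since $p>1$, we also have $\phi(s_0)/\phi(s)\le\max\{1,e^{s-s_0}\}$. Integrating in time, we obtain
\[
h(R^{1+\tau})^\alpha\avg Rd^{-\alpha}\le C+C\,\frac{e^{-\alpha\tau L^p}}{L^p}\avg Q\Big(\frac{1+M}{1+\|x\|}\Big)^{\alpha b}dx.
\]
The ratio in the integral lies in $[1,1+L]$, so the right side is bounded if $\tau>0$. Let $\tau=0$ and $\alpha\le\alpha_0$, so that $\alpha b\le n+p$. If $M\ge2L$, then the ratio is at most $2$. Otherwise the last average is at most $CL^p\int_{\R^n}(1+\|x\|)^{-n-p}\,dx\le CL^p$. The right side is again bounded, and Lemma \ref{l:classes} completes the proof.
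\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} H. Aimar, I. G\'omez and I. G\'omez Vargas, \emph{Weakly porous sets and $A_1$ Muckenhoupt weights in spaces of homogeneous type}, arXiv:2406.14369 (2024).

\bibitem{AGIM} H. Aimar, I. G\'omez, I. G\'omez Vargas and F. J. Mart\'in-Reyes, \emph{One-sided Muckenhoupt weights and one-sided weakly porous sets in $\R$}, J. Funct. Anal. \textbf{289} (2025), Paper No. 111110.

\bibitem{ALMV} T. C. Anderson, J. Lehrb\"ack, C. Mudarra and A. V. V\"ah\"akangas, \emph{Weakly porous sets and Muckenhoupt $A_p$ distance functions}, J. Funct. Anal. \textbf{287} (2024), Paper No. 110558.

\bibitem{GU} A. C. Goksan and I. Uriarte-Tuero, \emph{One-sided median porous sets and one-sided Muckenhoupt distance functions}, arXiv:2607.01167 (2026).

\bibitem{GG} J. Gravner and D. Griffeath, \emph{Threshold growth dynamics}, Trans. Amer. Math. Soc. \textbf{340} (1993), 837--870.

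\bibitem{IS} C. Imbert and L. Silvestre, \emph{An introduction to fully nonlinear parabolic equations}, in: An introduction to the K\"ahler--Ricci flow, Lecture Notes in Math. 2086, Springer, 2013, 7--88.

\bibitem{KKYY} J. Kinnunen, W. Kong, D. Yang and W. Yuan, \emph{New median characterization of parabolic BMO with time lag and its application to characterizing parabolic Muckenhoupt distance functions via parabolic median porosity}, arXiv:2612.34954 (2026).

\bibitem{KS} J. Kinnunen and O. Saari, \emph{Parabolic weighted norm inequalities and partial differential equations}, Anal. PDE \textbf{9} (2016), 1711--1736.

\bibitem{KYY} W. Kong, D. Yang and W. Yuan, \emph{One-sided and parabolic BLO spaces with time lag and their applications to Muckenhoupt $A_1$ weights and doubly nonlinear parabolic equations}, arXiv:2602.09741 (2026).

\bibitem{KrS} N. V. Krylov and M. V. Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

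\bibitem{LMV} H. Lahdelma, K. Myyryl\"ainen and A. V. V\"ah\"akangas, \emph{Parabolic weak porosity and parabolic Muckenhoupt distance functions}, arXiv:2604.12561 (2026).

\bibitem{LV} H. Lahdelma and A. V. V\"ah\"akangas, \emph{Parabolic reverse median inequalities, Muckenhoupt classes and BMO}, arXiv:2612.31194 (2026).

\bibitem{Pro} F. Proschan, \emph{Peakedness of distributions of convex combinations}, Ann. Math. Statist. \textbf{36} (1965), 1703--1706.

\bibitem{SS} R. W. Schwab and L. Silvestre, \emph{Regularity for parabolic integro-differential equations with very irregular kernels}, Anal. PDE \textbf{9} (2016), 727--772.

\bibitem{Vasin} A. V. Vasin, \emph{The limit set of a Fuchsian group and the Dyn'kin lemma}, J. Math. Sci. (N.Y.) \textbf{129} (2005), 3977--3984.

\end{thebibliography}
\end{document}
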